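\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\mathop{\rm avg}\nolimits}
\newcommand{\fa}{{\sf a}}
\newcommand{\fb}{{\sf b}}
\newcommand{\fc}{{\sf c}}

\begin{document}

\title{On Total Variations in Discrete Field Theory:\\
Existence and Convergence on a Dynamical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Varying the nodes of a lattice together with the field gives, formally, a discrete field theory that is multisymplectic and conserves energy and momentum locally. The equations for the nodes degenerate in the continuum limit, and already in mechanics they may have no solution. We add to the action on a simplicial lattice the free action of the node labels, with weight $\eps^2$. This keeps the multisymplectic structure, the space-time symmetries and the exact local conservation laws. Consider any regularly hyperbolic first order Lagrangian, in any dimension, and a smooth spatially periodic solution on a finite time interval. We prove that the coupled equations for field and lattice have a locally unique solution on the whole interval when $\eps$ is a large enough multiple of the mesh size $h$. The lattice does not degenerate, each step is a canonical map, the field converges with order two, and the conserved tensor converges to the energy-momentum tensor. The added term then has the order of the truncation error, and an example shows that it cannot be given a smaller order. Polynomial fields of higher degree give solvable schemes of arbitrarily high order with the same conservation laws.
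\end{abstract}

\section{Introduction}

Hamilton's principle gives a field theory its equations, its multisymplectic structure and its conservation laws for energy and momentum. A discrete action on a fixed lattice keeps the first two \cite{ves,mps}, but loses the translation symmetry behind the third. The loss is hard to repair. In mechanics, a symplectic scheme that conserves the Hamiltonian of a system without further integrals is a reparametrized exact flow \cite{gm}. For fields, Kaptsov has shown that no nonlinear polynomial scheme on the uniform nine-point stencil admits both centered multipliers for energy and momentum \cite{kap}. Skopenkov has constructed a conserved tensor on a fixed lattice without using a symmetry; it approximates the continuum tensor at least for free fields \cite{sko}.

Lee restored the symmetry by making the discrete times, and for piecewise linear fields the lattice sites, dynamical variables \cite{lee1,lee2}. Kane, Marsden and Ortiz developed the corresponding symplectic-energy-momentum integrators \cite{kmo}. Guo and Wu \cite{gw} asked for a discrete field theory that is multisymplectic, conserves energy-momentum, and has both a Lagrangian and a Hamiltonian form. From total variations on a two-dimensional rectangular lattice they obtained a relation between the Euler-Lagrange operator and a discrete energy-momentum tensor, which is meant to fix the step-lengths. They did not show that it can be solved. Moreover, a rectangular lattice has only one free parameter per row and one per column, so stationarity gives only row and column sums of that relation.

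Local laws do follow when all nodes are free. Variants of this idea appear in asynchronous integrators and the theory of configurational forces \cite{lmow}, and in discretized parametrized field theory \cite{dit}. Rothkopf, Horowitz and Nordstr\"om \cite{rhn1,rhn2} have recently discretized a modified action with dynamical coordinate maps. They obtain exactly conserved Noether charges and demonstrate the method numerically in $1+1$ dimensions. All such conservation laws are statements about solutions, so the following question comes first.

\medskip\noindent
{\bf Problem 1}: Can the equations of total variation be solved, with a nondegenerate lattice, over a time interval that is independent of the mesh size?
\medskip

The known evidence is largely negative. In mechanics, Shibberu proved local existence theorems and found points at which the equations have no solution for arbitrarily small steps \cite{shi1}; he proposed a regularization in \cite{shi2}. A common remedy is to give up exact conservation at such points \cite{leok}. For fields, Zielonka, Ortiz and Marsden found the direct Galerkin discretization with variable nodes to be unstable and turned to a mixed principle \cite{zom}. Tyranowski and Desbrun control the nodes by separate mesh equations or constraints \cite{td}. We know of no theorem of existence over a fixed time interval, or of convergence, for a nonlinear hyperbolic field theory in which all space-time coordinates of the nodes are varied.

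\medskip\noindent
{\bf Problem 2}: Do the discrete field and the conserved tensor converge, and can the order be made arbitrarily high?

\medskip\noindent
{\bf Problem 3}: If the discrete action has to be changed for this purpose, how small can the change be?
\medskip

We answer these problems for one family of actions. The labels of the nodes are regarded as free massless scalar fields, and their action is added with weight $\eps^2$. For $\eps=\kappa h$ with $\kappa$ large, this changes the discrete Lagrangian only by $O(h^2)$. We show that the scheme is then solvable and of second order (Theorem 2), that it has versions of every order (Theorem 3), and that it breaks down when $\eps/h$ is small (Theorem 4). These three theorems are the new results. The conservation laws themselves (Theorem 1) follow by the known variational arguments.

Harmonic label fields are familiar from canonical gravity \cite{kt} and from mesh generation \cite{win}, and small penalties on node motion from moving finite elements \cite{mm}. The main step in our proofs is an exact rewriting of the discrete action relative to the continuum solution, which turns the singular problem into a regular hyperbolic one. The subtraction is modelled on relative entropy \cite{daf}. A rescaling of a singular discrete variational principle was used for fixed steps in \cite{pc}.

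Section 2 treats the continuum theory with label fields, and section 3 its discretization in Lagrangian and Hamiltonian form. Existence and convergence are proved in section 4 and extended to higher order in section 5. Section 6 gives the lower bound on $\eps$, and section 7 some closing remarks.

\section{General Variations for Field Theory with Label Fields}

Let space-time be $\mathbb R\times\mathbb T^d$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $d\ge0$. The case $d=0$ is mechanics. The indices $\mu,\nu,a,b$ run over $0,\dots,d$, the indices $i,j$ over $1,\dots,d$, and $\eta={\rm diag}(1,-1,\dots,-1)$. The field $u$ takes values in $\mathbb R^N$. It has a smooth Lagrangian $L(u,p)$, $p_\mu=\partial_\mu u$, and the energy-momentum tensor
\[
T^\mu_\nu[u]=L_{p_\mu}\cdot\partial_\nu u-\delta^\mu_\nu L .
\]
We describe the points $x$ by labels $y$, so that $x=X(y)$ and $y=\phi(x)$, with $X(y)-y$ periodic in space. We write $\nabla$ for the gradient in $y$, $\partial$ for the gradient in $x$, and $F=\nabla X$. For a square matrix $A$ put
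\[
M(A)=\tfrac12\eta^{\mu\nu}\sum_aA^a_\mu A^a_\nu,\qquad
t^\mu_\nu(A)=\eta^{\mu\mu'}\sum_aA^a_{\mu'}A^a_\nu-\delta^\mu_\nu M(A).
\]
The action of a label domain $D$ is
\begin{equation}\label{act}
S_D=\int_{X(D)}\{L(u,\partial u)+\eps^2M(\partial\phi)\}\,dx
=\int_D\{L(u,\nabla u\,F^{-1})+\eps^2M(F^{-1})\}\det F\,dy .
\end{equation}

Let us vary $u$ by $v$ and $X$ by $\zeta$ at fixed label. Then $\det F$ changes by $\det F\,\partial_\mu\zeta^\mu$, $\partial_\mu u$ by $\partial_\mu v-\partial_\nu u\,\partial_\mu\zeta^\nu$, and $\partial_\mu\phi$ by $-\partial_\nu\phi\,\partial_\mu\zeta^\nu$. The total variation is therefore
\begin{equation}\label{var}
\delta_tS_D=\int_{X(D)}\{L_u\cdot v+L_{p_\mu}\cdot\partial_\mu v-\Theta^\mu_\nu\,\partial_\mu\zeta^\nu\}\,dx,
\qquad \Theta=T[u]+\eps^2t(\partial\phi).
\end{equation}
No integration by parts has been used, so $v$ and $\zeta$ need not vanish on the boundary.

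\medskip\noindent
{\bf Remark 2.1:} For every $\eps$, the variation $v$ gives the original field equation, which implies $\partial_\mu T^\mu_\nu[u]=0$. For $\eps>0$ the variation $\zeta$ then gives $\Box\phi^a=0$. For $\eps=0$ it gives nothing, so after discretization the nodes are governed by the truncation error alone. This is the source of Problem 1.

\section{General Variations for Discrete Field Theory on a Dynamical Lattice}

Let $1/h$ be an integer, and put $h_i=h$ and $h_0=\tau=\lambda h$. The labels of the nodes form the lattice with spacings $h_a$. We call $y^0=n\tau$ {\it level} $n$, and $n\tau\le y^0\le(n+1)\tau$ {\it slab} $n$. Forward and backward difference quotients are denoted by $\Delta_a$ and $\Delta_a^-$.

We use the Kuhn triangulation. For a node $y$ and a permutation $\sigma$ of $0,\dots,d$, the simplex $K_{y,\sigma}$ is the convex hull of the lattice path that starts at $y$ and takes one forward step in each of the directions $\sigma(0),\dots,\sigma(d)$ in turn. It has exactly one edge in each direction $a$. This edge starts at a vertex $y+o_{\sigma a}$, and the $a$-component of $o_{\sigma a}$ is zero.

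\subsection{Variations in Lagrangian formalism}

The unknowns are the nodal values $Y(y)=(X(y),u(y))$. We extend them affinely to each simplex and require $\det F>0$. As a function of $x$, the field is denoted by $u_h$. The discrete action is $\sum_KS_K$, with $S_K$ given by (\ref{act}), and the scheme is
\begin{equation}\label{scheme}
\sum_{K\ni y}\frac{\partial S_K}{\partial Y(y)}=0\qquad\text{at every interior node }y.
\end{equation}

All conservation laws come from one identity (compare \cite{mps,ch}). Suppose that quantities $j_{K,y}$ are attached to the vertices of each simplex, with $\sum_{y\in K}j_{K,y}=0$. Define
\begin{equation}\label{cur}
\mathcal J^a(y)=\frac{h_a}{\tau h^d}\sum_{K\supset[y,\,y+h_ae_a]}\ \ \sum_{\bar y\in K,\ \bar y^a=y^a}j_{K,\bar y}.
\end{equation}
The inner sum runs over the vertices that precede the given edge on the path of $K$. So $j_{K,y}$ is the inner sum for the edge leaving $y$ minus that for the edge entering $y$, where a missing edge counts as zero. Summation over $K\ni y$ gives
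\begin{equation}\label{div}
\sum_{K\ni y}j_{K,y}=\tau h^d\sum_a\Delta_a^-\mathcal J^a(y).
\end{equation}

Let a one-parameter group act on the values $Y$, with generator $V$, and leave each $S_K$ invariant. We may then take $j_{K,y}=(\partial S_K/\partial Y(y))\cdot V(Y(y))$, and the left side of (\ref{div}) vanishes on solutions. Affine maps of $(X,u)$ commute with the interpolation, and $M$ is Poincar\'e invariant. Hence this applies to translations, and to the Lorentz transformations and linear internal symmetries that leave $L$ invariant.

For a translation, the inner sum in (\ref{cur}) is the variation (\ref{var}) with $v=0$ and $\zeta=(1-(\phi^a-y^a)/h_a)e_\nu$. The current is therefore
\begin{equation}\label{emt}
\mathcal T^a_\nu(y)=\frac1{\tau h^d}\sum_{K\supset[y,\,y+h_ae_a]}\int_{X(K)}\Theta^\mu_\nu\,\partial_\mu\phi^a\,dx .
\end{equation}
The simplices in this sum have total label volume $\tau h^d$. Thus $\mathcal T^a_\nu$ is a local average of the flux of $\Theta=T[u_h]+\eps^2t(\partial\phi)$ through the surfaces $\phi^a={\rm const}$.

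Next let $d_v$ be the exterior derivative in the nodal values, and take $j_{K,y}=d_v(\partial S_K/\partial Y(y))\wedge d_vY(y)$. The sum over the vertices of $K$ is $d_v^2S_K=0$. We denote the resulting 2-forms (\ref{cur}) by $\Omega^a$. The left side of (\ref{div}) is now $d_v\mathcal E(y)$, where
\[
\mathcal E(y)=\sum_{K\ni y}\frac{\partial S_K}{\partial Y(y)}\cdot d_vY(y)
\]
is the Euler-Lagrange 1-form. As in \cite{gw}, the divergence of $\Omega^a$ vanishes exactly when this form is closed. In particular it vanishes on any pair of solutions of the linearized scheme.

\subsection{Variations in Hamiltonian formalism}

Let $Y^n$ collect the values on level $n$, and let $S^n(Y^n,Y^{n+1})$ be the action of slab $n$. Following \cite{mw}, we introduce momenta by
\begin{equation}\label{leg}
\Pi^n=-\frac{\partial S^n}{\partial Y^n},\qquad \Pi^{n+1}=\frac{\partial S^n}{\partial Y^{n+1}} .
\end{equation}
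Equation (\ref{scheme}) says that two adjacent slabs assign the same momenta to their common level. If the mixed Hessian of $S^n$ is invertible, (\ref{leg}) defines a local map $(Y^n,\Pi^n)\mapsto(Y^{n+1},\Pi^{n+1})$. It has the generating function $S^n$ and is therefore canonical. We have obtained:

\medskip\noindent
{\it Theorem 1: For every $\eps\ge0$ and every solution of (\ref{scheme}):

1. Energy and momentum are conserved at each interior node, $\sum_a\Delta_a^-\mathcal T^a_\nu=0$. The totals $P_\nu=h^d\sum_{y^0=n\tau}\mathcal T^0_\nu(y)$ do not depend on $n$. If $L$ is Lorentz invariant, the currents of rotations and boosts are also conserved at each interior node.

2. The multisymplectic law $\sum_a\Delta_a^-\Omega^a=0$ holds on solutions of the linearized scheme.

3. Where the mixed Hessian of $S^n$ is invertible, the step is given by the canonical map (\ref{leg}).}

\medskip\noindent
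{\bf Remark 3.1:} The labels cannot supply an unlimited amount of energy to the field. Since $t^0_0\ge(\sum_i(t^i_0)^2)^{1/2}$, we have $t^\mu_0\partial_\mu\phi^0\ge0$ as long as the level surfaces of $\phi^0$ are spacelike and ordered in time. The field energy $\tau^{-1}\int T^\mu_0[u_h]\partial_\mu\phi^0dx$ of a slab is then at most $P_0$, with no restriction on time or smoothness.

\section{Existence and Convergence for Discrete Field Theory}

Let $U$ be a smooth solution of the field equation on $I_0\times\mathbb T^d$, where $I_0$ is an open interval containing $[0,T_0]$. The Lagrangian need only be smooth near the values of $(U,\partial U)$. We assume regular hyperbolicity along $U$, as in \cite{hkm}: for some $0<\gamma\le1$ and all $v\in\mathbb R^N$, $\omega\in\mathbb R^d$,
\begin{equation}\label{hyp}
L_{p_0p_0}[v,v]\ge\gamma|v|^2,\qquad -L_{p_ip_j}[v,v]\,\omega_i\omega_j\ge\gamma|v|^2|\omega|^2 .
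\end{equation}
This covers all semilinear wave equations with a smooth potential, and quasilinear systems such as strongly elliptic elastodynamics.

We use the levels $0,\dots,n_*$, where $n_*=\lfloor T_0/\tau\rfloor$. The starting data are determined by the Cauchy data of $U$:
\begin{equation}\label{data}
X(y)=y\ \text{ on levels }0,1,\qquad u^0=U(0,\cdot),\qquad
u^1=(U+\tau\partial_0U+\tfrac12\tau^2\partial_0^2U)(0,\cdot).
\end{equation}
Constants $C$ may depend on $L$, $U$, $T_0$ and $\lambda$, but not on $h$ or $\eps$. Throughout, $h$ is sufficiently small.

\subsection{The relative action}

For $0<\eps\le1$ we introduce new nodal variables $z=(\xi,\psi)$ and a parameter $\delta$ by
\[
X(y)=y+\xi(y),\qquad u(y)=U(X(y))+\eps\psi(y),\qquad \delta=h/\eps .
\]
We extend $z$ affinely to each simplex and suppose $|\nabla\xi|\le\frac12$, so that $X$ is bi-Lipschitz.

Write $K_{y,\sigma}=y+h\hat K_\sigma$. The simplex $\hat K_\sigma$ does not depend on $h$; let $\theta_l$ be its vertices and $\chi_l(\theta)$ its barycentric coordinates. The points of $X(K_{y,\sigma})$ are $x=\bar x+hF\theta$, with $\bar x=X(y)$ and $\theta\in\hat K_\sigma$. Affine functions are interpolated exactly, so Taylor's formula gives
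\begin{equation}\label{G}
\sum_l\chi_l(\theta)U(\bar x+hF\theta_l)-U(\bar x+hF\theta)=h^2G_\sigma(\theta;\bar x,F,h),
\end{equation}
where $G_\sigma$ is smooth in all its arguments, also at $h=0$. The error $e=u_h-U$ thus satisfies $(e,\partial e)=\eps\,q_\sigma$, where
\begin{equation}\label{q}
q_\sigma=\big(\psi(y)+h\nabla\psi\,\theta+\delta hG_\sigma,\ \ (\nabla\psi+\delta\nabla_\theta G_\sigma)F^{-1}\big).
\end{equation}

Write $\mathcal U=(U,\partial U)$ and put
\[
R(x,q,\eps)=\int_0^1(1-r)\,L''(\mathcal U(x)+r\eps q)[q,q]\,dr .
\]
Since $U$ solves the field equation and $\phi=x-\xi\circ\phi$, we have exactly
\begin{align*}
L(u_h,\partial u_h)&=L(\mathcal U)+\partial_\mu\big(L_{p_\mu}(\mathcal U)\cdot e\big)+\eps^2R(x,q_\sigma,\eps),\\
M(\partial\phi)&=M(I)-\eta^{\mu a}\partial_\mu(\xi^a\circ\phi)+M(\nabla\xi\,F^{-1}).
\end{align*}
In each line the first term is a fixed function of $x$, hence an $x^0$-derivative. The second is the divergence of a Lipschitz vector field. By the divergence theorem, these terms contribute to $S^n$ an expression $\mathcal B_{n+1}(Y^{n+1})-\mathcal B_n(Y^n)$. This affects neither (\ref{scheme}) nor the mixed Hessian. After division by $\eps^2$, the scheme is therefore the Euler-Lagrange system of $\sum_K|K|\Lambda_\sigma$, where
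\begin{equation}\label{Lam}
\Lambda_\sigma=\det F\,\big\{\avg_{\theta\in\hat K_\sigma}R(\bar x+hF\theta,q_\sigma,\eps)+M(\nabla\xi\,F^{-1})\big\}
\end{equation}
and avg denotes the mean value.

Let $Z(y)=Jz(y)$ be the collection of the pairs $(z(y),\nabla z|_{K_{y,\sigma}})$ for all $\sigma$, with the inner product averaged over $\sigma$. The $a$-component of $\nabla z|_{K_{y,\sigma}}$ is $\Delta_az(y+o_{\sigma a})$. The restriction $Z^n$ to base points on level $n$ describes $z$ on slab $n$. Let $\Phi(y,Z)$ collect the derivatives $\Phi_{\sigma z}$ and $\Phi_{\sigma a}$ of $\Lambda_\sigma$ with respect to $z(y)$ and $\nabla_az$. The scheme reads
\begin{equation}\label{EL}
J^*\Phi(y,Jz)=0,\qquad
(J^*\Phi)(y)=\avg_\sigma\Big\{\Phi_{\sigma z}(y)-\sum_a\Delta_a^-\Phi_{\sigma a}(y-o_{\sigma a})\Big\}.
\end{equation}
On level $n$ it involves only the slabs $n-1$ and $n$.

We now regard $h$, $\eps$ and $\delta$ in (\ref{q}) and (\ref{Lam}) as independent parameters. For small $\rho>0$, three properties can be read off.

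\begin{itemize}
\item[(P1)] $\Lambda_\sigma$ is smooth in all variables and parameters on the compact set $0\le y^0\le T_0$, $|Z|\le\rho$, $0\le h,\delta\le\rho$, $0\le\eps\le1$.
\item[(P2)] $\Phi(y,0)=0$ when $\delta=0$. Hence $\Phi(y,0)$ and its $y$-derivatives are $O(\delta)$.
\item[(P3)] On that set, the Hessian of $\Lambda_\sigma$ in $\nabla z$ differs by $O(\rho)$ from
\[
B_0(y)[\nabla z,\nabla z]=L_{pp}(\mathcal U(y))[\nabla\psi,\nabla\psi]+2M(\nabla\xi).
\]
\end{itemize}
The form $B_0$ satisfies (\ref{hyp}) in all components of $z$, including those of the lattice. The degeneracy of Remark 2.1 has disappeared.

\subsection{Linear estimates}

On one level we use the norms $\|f\|_l^2=h^d\sum_{|\alpha|\le l}\sum_y|\Delta^\alpha f(y)|^2$, with spatial multi-indices $\alpha$. Put $s_0=\lfloor d/2\rfloor+1$ and $s=2s_0+2$. The discrete Fourier transform gives $\max|f|\le C\|f\|_{s_0}$. Hence
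\begin{equation}\label{prod}
\|\Delta^\alpha f\,\Delta^\beta g\|_0\le C\|f\|_{l'}\|g\|_l
\quad\text{if}\quad|\alpha|\le l',\ \ |\beta|\le l,\ \ |\alpha|+|\beta|\le l+l'-2s_0,
\end{equation}
because one of the two factors is bounded pointwise. By the Leibniz rule, $\|fg\|_l\le C\|f\|_{l'}\|g\|_l$ when $l'\ge\max(l,2s_0)$. Spatial shifts preserve these norms and are not displayed. We also use the chain rule
\begin{equation}\label{chain}
\Delta_af(y,Z)=\int_0^1(f_{y^a}+f_Z\Delta_aZ)\,dr ,
\end{equation}
where the derivatives of $f$ are taken at $(y+rh_ae_a,\,Z+rh_a\Delta_aZ)$. Its iteration shows that, for smooth $f$ and $l\ge2s_0$, a bound on $\|Z\|_l$ gives a bound on $\|f(y,Z)\|_l$. Indeed, in each resulting product at most one factor carries more than $l-s_0$ differences.

Consider the linear system
\begin{equation}\label{lin}
J^*(BW)=f,\qquad W=Jw,
\end{equation}
where $B=(B_\sigma(y))$ consists of symmetric matrices. We call $B$ {\it admissible} if its block in the gradient variables is within $\rho'$ of $B_0(y)$, and
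\begin{equation}\label{adm}
\|B^n\|_s+\|\Delta_0^-B^n\|_{s-1}\le C .
\end{equation}
Let $\rho'$ and $\lambda$ be small, depending only on $d$, $\gamma$ and $\max|B_0|$. We shall show that then
\begin{align}
\|\Delta_0^-W^n\|_{l-1}&\le C\big(\|W^n\|_l+\|W^{n-1}\|_l+\|f^n\|_{l-1}\big),&&1\le l\le s,\label{L1}\\
\|W^n\|_l&\le C\Big(\|W^0\|_l+\tau\sum_{n'=1}^n\|f^{n'}\|_l\Big),&&0\le l\le s-1.\label{L2}
\end{align}
The same proof applies to a system for $\xi$ alone or for $\psi$ alone.

\medskip
{\it Time differences.} Apart from $\Delta_0^-\Delta_0w$, each component of $\Delta_0^-W^n$ is a component of $W^n$ or $W^{n-1}$, or a spatial difference of one. When (\ref{lin}) is expanded by the Leibniz rule, the shifts $o_{\sigma0}$ in $J$ and $J^*$ cancel on $\Delta_0^-\Delta_0w$. We get
\[
A(y)\,\Delta_0^-\Delta_0w(y)=-f(y)+\cdots,\qquad A(y)=\avg_\sigma B^{00}_\sigma(y-o_{\sigma0})\ge\gamma/2 .
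\]
The omitted terms have the forms $BW$, $B\Delta_iW$ and $(\Delta_aB)W$. Multiplication by $A^{-1}$ and the product estimate give (\ref{L1}).

\medskip
{\it The slab form.} Let $Q^n(w,w')=h^d\sum_{y^0=n\tau}\langle BJw,Jw'\rangle$. We describe $w$ on slab $n$ by
\[
m=(w^{n+1}+w^n)/2,\qquad v=(w^{n+1}-w^n)/\tau .
\]
Then $\|W^n\|_0$ is equivalent to $\|m\|_1+\|v\|_0$, and
\[
Q^n(w,w')=\fa(v,v')+\fb(v,m')+\fb(v',m)-\fc(m,m'),
\]
with $\fa$ and $\fc$ symmetric. By (\ref{adm}), $Q^n$ is bounded and $Q^n-Q^{n-1}=O(\tau)$, as forms in $(m,v)$.

If $m=0$, the time components of $W$ are shifts of $v$. Each spatial component is a shift of $\pm\frac\tau2\Delta_iv$ and has norm at most $\lambda\|v\|_0$. The undifferentiated component is $-\frac\tau2v$. The first condition in (\ref{hyp}) therefore makes $\fa$ positive for small $\lambda$ and $\rho'$.

If $v=0$, the piecewise affine extension of $w$ is independent of $y^0$ and belongs to $H^1(\mathbb T^d)$. We use G\aa rding's inequality: for coefficients that are bounded in $C^1$ and satisfy the second condition in (\ref{hyp}), and all $m\in H^1(\mathbb T^d)$,
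\[
-\int_{\mathbb T^d}B_0^{ij}[\nabla_im,\nabla_jm]\ge\tfrac\gamma2\|\nabla m\|_{L^2}^2-C\|m\|_{L^2}^2 .
\]
Replacing $B_0(n\tau,\cdot)$ by the gradient block of $B$ costs at most $(\rho'+Ch)\|\nabla m\|^2_{L^2}$. The other blocks cost $C\|m\|_0\|m\|_1$. Altogether,
\begin{equation}\label{coer}
\fa(v,v)\ge\tfrac\gamma2\|v\|_0^2,\qquad \fc(m,m)\ge\tfrac\gamma4\|m\|_1^2-C\|m\|_0^2 .
\end{equation}

Let $\zeta_{(n)}$ denote the function equal to $\zeta$ on level $n$ and zero on the other levels. On slab $n$ it has $(m,v)=(\zeta/2,-\zeta/\tau)$, and on slab $n-1$ it has $(m,v)=(\zeta/2,\zeta/\tau)$. Hence
\begin{equation}\label{mixed}
Q^n(\zeta_{(n+1)},\zeta_{(n)})=-\tau^{-2}\fa(\zeta,\zeta)-\tfrac14\fc(\zeta,\zeta)<0\qquad(\zeta\ne0).
\end{equation}
So the equation on level $n$ determines $w^{n+1}$ uniquely. For (\ref{coer}) and (\ref{mixed}), a pointwise bound on $B$ suffices in place of (\ref{adm}).

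\medskip
{\it The energy.} Tested with $\zeta$ on level $n$, (\ref{lin}) reads
\[
Q^n(w,\zeta_{(n)})+Q^{n-1}(w,\zeta_{(n)})=\langle f^n,\zeta\rangle .
\]
Let the subscripts $+$ and $-$ refer to the slabs $n$ and $n-1$, and choose
\[
\zeta=w^{n+1}-w^{n-1}=\tau(v_++v_-)=2(m_+-m_-).
\]
Then $\|\zeta\|_1+\|\zeta/\tau\|_0\le C\|v_++v_-\|_0$. If the forms of slab $n$ are used on both slabs, the terms with $\fb$ cancel and the left side becomes
\begin{equation}\label{tele}
\fa(v_-,v_-)+\fc(m_-,m_-)-\fa(v_+,v_+)-\fc(m_+,m_+).
\end{equation}
Put $E^n=\fa(v,v)+\fc(m,m)+C_1\|m\|_0^2$ on slab $n$. For large $C_1$ it is equivalent to $\|W^n\|_0^2$. The change of the forms between the two slabs, and the change of $\|m\|_0^2$, contribute $O(\tau)(E^n+E^{n-1})$. Thus
\[
|E^n-E^{n-1}|\le C\tau(E^n+E^{n-1})+C\tau\|f^n\|_0\big(\sqrt{E^n}+\sqrt{E^{n-1}}\big).
\]
Division by $\sqrt{E^n}+\sqrt{E^{n-1}}$ and Gronwall's inequality give (\ref{L2}) for $l=0$.

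For $1\le|\alpha|\le l\le s-1$ we have
\[
J^*(BJ\Delta^\alpha w)=\Delta^\alpha f-J^*([\Delta^\alpha,B]W).
\]
The last term is a sum of products $\Delta^\beta B\,\Delta^{\beta'}W$ with $\beta\ne0$ and $|\beta|+|\beta'|\le l+1$. Each contains at most one time difference. By (\ref{prod}), (\ref{adm}) and (\ref{L1}), its norm is at most $C(\|W^n\|_l+\|W^{n-1}\|_l+\|f^n\|_{l-1})$. The case $l=0$ and Gronwall's inequality now give (\ref{L2}).

\subsection{Existence and uniqueness}

Fix $\lambda$ and $\rho'$ as above. Then fix $\rho$ so small that the deviation in (P3) is at most $\rho'/2$. Choose $\rho_1$ such that $\|Z\|_s\le\rho_1$ implies $|Z|\le\rho/2$, and put
\[
\mathcal N(z)=\max_n\|Z^n\|_s+\max_{n\ge1}\|\Delta_0^-Z^n\|_{s-1}.
\]
The data (\ref{data}) are $z^0=0$, $\xi^1=0$ and $\psi^1=\delta h^2g$, where $g$ is independent of $\delta$ and bounded with all its derivatives. In particular $\|Z^0\|_s\le C\delta h$.

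Suppose that $z$ solves (\ref{EL}) with these data and that $\mathcal N(z)\le\rho_1$. Then
\begin{equation}\label{two}
J^*(BJz)=-J^*\Phi(y,0),\qquad J^*(B_iJ\Delta_iz)=-J^*g_i .
\end{equation}
Here $B=\int_0^1\Phi_Z(y,rZ)\,dr$, while $B_i$ and $g_i$ are the averages of $\Phi_Z$ and $\Phi_{y^i}$ in (\ref{chain}). By (P1), (P3) and the chain rule, $B$ and $B_i$ are admissible.

The first system in (\ref{two}) has a right side $O(\delta)$ in every norm, by (P2). So (\ref{L2}) and (\ref{L1}) give
\[
\|Z^n\|_{s-1}\le C\delta,\qquad\|\Delta_0^-Z^n\|_{s-1}\le C(\delta+\|Z^n\|_s+\|Z^{n-1}\|_s).
\]
The function $g_i$ vanishes when $Z=0$ and $\delta=0$. It is therefore a linear combination of $Z(y)$, $Z(y+he_i)$ and $\delta$, with coefficients that satisfy (\ref{adm}). Hence
\[
\|(J^*g_i)^n\|_{s-1}\le C(\delta+\|Z^n\|_s+\|Z^{n-1}\|_s).
\]
Now (\ref{L2}) for the second system gives $\|Z^n\|_s\le C\delta+C\tau\sum_{n'\le n}\|Z^{n'}\|_s$. By Gronwall's inequality,
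\begin{equation}\label{apriori}
\mathcal N(z)\le C_2\delta .
\end{equation}

The relation $\eps\delta=h$ has not been used in this estimate, so we may deform $\delta$ with $h$ and $\eps$ fixed. Let $\delta_0=\min(\rho,\rho_1/(2C_2))$. Consider the set of $\delta\in[0,\delta_0]$ for which a solution with $\mathcal N\le\rho_1$ exists. It contains $0$, where $z=0$ is a solution. It is closed, because the problem is finite-dimensional. By (\ref{mixed}), the Jacobian of (\ref{EL}) in $z^2,\dots,z^{n_*}$ is block triangular with invertible diagonal blocks. Since (\ref{apriori}) gives $\mathcal N\le\rho_1/2$, the implicit function theorem shows that the set is also open. It is thus all of $[0,\delta_0]$, and the scheme has a solution whenever $h/\eps\le\delta_0$.

The difference of two solutions with $|Z|\le\rho$ solves (\ref{lin}) with $f=0$, zero data and an averaged Hessian as coefficient. It vanishes by (\ref{mixed}). The change of variables $Y\mapsto z$ acts on each level separately, so (\ref{mixed}) also shows that the mixed Hessian of $S^n$ is invertible.

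\subsection{Error estimates}

We return to $\delta=h/\eps$. So far we know only $\eps\psi=O(h)$. The second order comes from a cancellation within each cell.

Let $\bar G_\sigma(\bar x,F)$ be the mean of $\nabla_\theta G_\sigma$ over $\hat K_\sigma$ at $h=0$. At $h=0$, the $G_\sigma$ are the pieces of the interpolation error of one quadratic polynomial in $\theta$. A lattice translation changes that polynomial by an affine function, so the error is continuous and periodic. Its gradient has mean zero over a cell, that is,
\begin{equation}\label{cancel}
\avg_\sigma\bar G_\sigma(\bar x,F)=0\qquad\text{for all }\bar x,F.
\end{equation}

The $\psi$-component of (\ref{EL}) has the form $J^*(B^\psi J\psi)=-J^*\Phi^\psi|_{J\psi=0}$, with $B^\psi$ admissible. At $J\psi=0$,
\[
R_q=\frac\delta h\Big\{L'\big(\mathcal U+(h^2G_\sigma,\ h\nabla_\theta G_\sigma F^{-1})\big)-L'(\mathcal U)\Big\}.
\]
Expansion in $h$ gives
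\[
\Phi^\psi_\sigma|_{J\psi=0}=\delta\,\Psi_\sigma+\delta h\,\Psi'_\sigma(\bar x,F,h),\qquad
\Psi_\sigma=H(\bar x,F)\,\bar G_\sigma(\bar x,F).
\]
Here $\Psi'_\sigma$ is smooth, and $H$ is a smooth family of linear maps that does not depend on $\sigma$. The bound on $\mathcal N$ gives $\|J^*\Psi'\|_{s-2}\le C$.

In $J^*\Psi$ we make two replacements. First we replace $F|_{K_{y,\sigma}}$ by its value for one fixed permutation. This changes the column $a$ of $F$ by a sum of terms $\pm h_b\Delta_b\Delta_a\xi$ with $b\neq a$, each of which is $O(h)$ times a spatial difference of $Z$. Then we drop the shifts $o_{\sigma a}$ in (\ref{EL}). This changes the result by terms $h_b\Delta_b^-\Delta_a^-\Psi_{\sigma a}$, again with $b\ne a$. In both cases the change of $J^*\Psi$ is $h$ times an expression with at most two differences of $Z$, at most one of them in time. It is therefore $O(h)$ in $\|\cdot\|_{s-2}$. After both replacements the expression vanishes by (\ref{cancel}). Thus $\|J^*\Phi^\psi|_{J\psi=0}\|_{s-2}\le C\delta h$, and (\ref{L2}) gives
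\begin{equation}\label{psi}
\|J\psi\|_{s-2}\le C\delta h,\qquad\text{hence}\qquad\eps(|\psi|+|\nabla\psi|)\le Ch^2 .
\end{equation}

For the $\xi$-component of (\ref{EL}), we keep the contribution of $M$ on the left. It has an admissible coefficient. The contribution of $R$ vanishes to second order at $(J\psi,\delta)=0$, for every $J\xi$. By (\ref{apriori}) it gives a right side $O(\delta^2)$ in $\|\cdot\|_{s-1}$. The data for $\xi$ are zero, so (\ref{L2}) gives $|\xi|+|\nabla\xi|\le C\delta^2$. It follows that $\eps^2(t(\partial\phi)-t(I))=O(h^2)$.

By (\ref{q}) and (\ref{psi}), $e=O(h^2)$ and $\partial e=h\nabla_\theta G_\sigma F^{-1}+O(h^2)$. Finally, we evaluate $P_\nu$ on slab $0$, where $\phi=x$ and $P_\nu=\tau^{-1}\int\Theta^0_\nu\,dx$. Up to $O(h^2)$, the difference $T^0_\nu[u_h]-T^0_\nu[U]$ is linear in $\partial e$ with smooth coefficients. By (\ref{cancel}) its mean over each cell is $O(h^2)$. The integral of $T^0_\nu[U]$ over $\mathbb T^d$ does not depend on time. We have proved:

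\medskip\noindent
{\it Theorem 2: Let $d\ge0$, and let $U$ be a smooth solution satisfying (\ref{hyp}). There is $\lambda_0>0$, depending only on $d$, $\gamma$ and $\max|L_{pp}(\mathcal U)|$, with the following property. For each $0<\lambda\le\lambda_0$ there are positive constants $\kappa,h_*,\rho,C$ such that, for $h\le h_*$ and $\kappa h\le\eps\le1$:

1. The scheme (\ref{scheme}) with data (\ref{data}) has a solution on all levels with $n\tau\le T_0$. It is the only solution with $|Z|\le\rho$. All three statements of Theorem 1 hold for it, and every step is canonical.

2. The lattice is nondegenerate, and $|X-y|+|\nabla X-I|\le Ch^2/\eps^2$.

3. Uniformly on the region covered by the lattice,
\[
|u_h-U|\le Ch^2,\qquad|\partial u_h-\partial U|+|\Theta-\eps^2t(I)-T[U]|\le Ch .
\]

4. The conserved totals satisfy
\[
\Big|P_\nu-\eps^2t^0_\nu(I)-\int_{\mathbb T^d}T^0_\nu[U]\Big|\le Ch^2 .
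\]
For $\eps=\kappa h$, the constant tensor $\eps^2t(I)$ is itself $O(h^2)$ and may be omitted.}

\medskip\noindent
{\bf Remark 4.1:} No condition is imposed on the second derivatives of $U$. Equilibria, vacuum regions and the points where the unmodified step equation degenerates are all allowed. The constant $\kappa$ need not be known, since $\eps=h\log(1/h)$ lies in the permitted range for small $h$, and the field error remains $O(h^2)$.

\section{Discrete Field Theory of Higher Order}

We keep $X$ piecewise affine, and let $u$ be continuous and polynomial of degree $k>1+d/2$ on each simplex. Its unknowns are its values at the Lagrange nodes of degree $k$. The action is still (\ref{act}), and it is made stationary in all unknowns with $0<y^0<n_*\tau$. As data we take $X=y$ and $u=U$ at the nodes on levels $0$ and $1$.

Rounding the coordinates of a Lagrange node of $K$ down to the lattice gives a vertex of $K$. We include in $Y(y)$ all values of $u$ whose nodes round to $y$. Then $S_K$ again depends only on $Y$ at the vertices of $K$, and the proof of parts 1 and 2 of Theorem 1 is unchanged.

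Write $u$ as the interpolant of $U\circ X$ plus $\eps\psi$, and put $\delta=h^k/\eps$. The interpolation error in (\ref{G}) becomes $h^{k+1}G_\sigma$, with $G_\sigma$ smooth. Formula (\ref{q}) holds with $\psi(y+h\theta)$ in place of $\psi(y)+h\nabla\psi\,\theta$, and (\ref{Lam}) is unchanged. Now $Z(y)$ consists of $z(y)$ and the coefficients of the polynomials $\theta\mapsto\nabla z(y+h\theta)$ on the $\hat K_\sigma$. Properties (P1)--(P3) persist, with $B_0[\nabla z,\nabla z]$ averaged over $\hat K_\sigma$. In this section $\|\cdot\|$ is the root mean square over a slab, so that $\|Z^n\|_0$ is equivalent to $\|z\|+\|\nabla z\|$.

Suppose that a solution satisfies
\begin{equation}\label{boot}
\max_n\|Z^n\|_0\le h^{1+d/2}.
\end{equation}
Then $|Z|\le Ch$ and $|\Delta_0^-Z|\le C$ pointwise. As in (\ref{two}), the scheme says that
\[
\sum_n\{Q^n(z,z')+\ell^n(z')\}=0
\]
for all variations $z'$. Here $Q^n$ has the coefficient $\int_0^1\Phi_Z(y,rZ)\,dr$, and the linear form $\ell^n$ has the coefficient $\Phi(y,0)$. Consequently,
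\begin{equation}\label{forms}
Q^n=O(1),\quad Q^n-Q^{n-1}=O(\tau),\quad \ell^n=O(\delta),\quad\ell^n-\ell^{n-1}=O(\tau\delta).
\end{equation}

Split a function on slab $n$ as $w=m+\tilde v+w_\circ$. Here $m$ and $v$ are formed from the two levels as before, $\tilde v$ is the interpolant of $(y^0-(n+\frac12)\tau)v$, and $w_\circ$ vanishes on both levels. If $m=0$, then $\|w\|\le\tau\|\nabla_0w\|$. The inverse inequality for polynomials then gives $\|\nabla_iw\|\le C_{k,d}\lambda\|\nabla_0w\|$, where $C_{k,d}$ is independent of $\lambda$ by scaling. For small $\lambda$ we conclude that
\begin{equation}\label{pos}
Q^n(w,w)\ge\tfrac\gamma2\|\nabla_0w\|^2\ge\tfrac\gamma2\|v\|^2\qquad\text{when }m=0 .
\end{equation}
The same bounds, with $\|\nabla_0\tilde v\|\le C\|v\|$, show that $\|w\|+\|\nabla w\|$ is in general equivalent to $\|m\|_{H^1}+\|v\|+\|\nabla_0w_\circ\|$.

By (\ref{pos}), $Q^n$ is uniformly positive on the functions $w_\circ$. We may therefore eliminate them by the equations at the nodes inside the slab. This leaves forms $\tilde Q^n$ and $\tilde\ell^n=\ell_1(m)+\ell_2(v)$ in $(m,v)$, which still satisfy (\ref{forms}). Since $\tilde Q^n$ is the minimum of $Q^n$ over $w_\circ$, its parts obey
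\[
\fa(v,v)\ge\tfrac\gamma2\|v\|^2,\qquad
\fc(m,m)\ge-Q^n(m,m)\ge\tfrac\gamma4\|m\|_{H^1}^2-C\|m\|^2 .
\]
The last step is G\aa rding's inequality again. In particular (\ref{mixed}) holds for $\tilde Q^n$.

We test the equation on level $n$ with $\zeta=z^{n+1}-z^{n-1}$. With the forms of slab $n$ on both slabs, the quadratic part gives (\ref{tele}). The linear part gives $\ell_1(\zeta)=2\ell_1(m_+)-2\ell_1(m_-)$. For large $C_1$, the quantity
\[
E^n=\fa(v,v)+\fc(m,m)-2\ell_1(m)+C_1(\|m\|^2+\delta^2)
\]
is equivalent to $\|v\|^2+\|m\|^2_{H^1}+\delta^2$. By (\ref{forms}) it satisfies $|E^n-E^{n-1}|\le C\tau(E^n+E^{n-1})$, and $E^0=C_1\delta^2$. The eliminated part is bounded by $C\sqrt{E^n}$. Hence $\|Z^n\|_0\le C_3\delta$.

This improves (\ref{boot}) when $C_3\delta\le\frac12h^{1+d/2}$. The Jacobian of the scheme is invertible, by (\ref{pos}) and by (\ref{mixed}) for the reduced Hessian. The continuation in $\delta$ and the uniqueness argument of section 4.3 therefore apply. Since $\eps\|Z^n\|_0\le Ch^k$, formula (\ref{q}) gives the error bounds in the following theorem.

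\medskip\noindent
{\it Theorem 3: Let $U$ be as in Theorem 2, and let $k>1+d/2$. For each sufficiently small $\lambda$ there are positive constants $\kappa,h_*,C$ such that, for $h\le h_*$ and $\kappa h^{k-1-d/2}\le\eps\le1$:

1. The scheme of degree $k$ has exactly one solution satisfying (\ref{boot}) on the levels with $n\tau\le T_0$. Its lattice is nondegenerate, and parts 1 and 2 of Theorem 1 hold for it.

2. In the root mean square over each slab,
\[
\|u_h-U\|+\|\partial u_h-\partial U\|+\|\Theta-\eps^2t(I)-T[U]\|\le Ch^k .
\]
For $k\ge d+2$ and the smallest permitted $\eps$, the weight $\eps^2$ is itself $O(h^k)$.}

\section{A Lower Bound from Discrete Mechanics}

We return to piecewise affine fields and show that the condition $\eps\ge\kappa h$ has the right order. Take
\begin{equation}\label{osc}
L=\tfrac12(\eta^{\mu\nu}\partial_\mu u\,\partial_\nu u-u^2),\qquad U=\cos x^0 .
\end{equation}
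Call a configuration {\it homogeneous} if $X-y$ and $u$ are constant on each level. For $d=0$ this is no restriction. For $d\ge1$ the solution of Theorem 2 is homogeneous, by its uniqueness.

Let $t_n$, $x_n$ and $u_n$ be the time, the spatial displacement and the field on level $n$, and put $\tau_n=t_{n+1}-t_n$. Then
\[
S^n=\frac{(u_{n+1}-u_n)^2}{2\tau_n}-\frac{\tau_n}6(u_n^2+u_nu_{n+1}+u_{n+1}^2)
+\eps^2\Big(\frac{\tau^2+|x_{n+1}-x_n|^2}{2\tau_n}-\frac{d\,\tau_n}2\Big).
\]
For $\eps>0$, the equation for $x_n$ and the data (\ref{data}) give $x_n=0$. For $\eps=0$, $x_n$ does not occur. The term proportional to $d$ adds a constant to the energy and is dropped.

Put $r_n=\tau_n/\tau$ and $\beta=\eps/\tau$. Suppose that $\beta\le\beta_0<1/\sqrt{12}$, and that a solution with $C_*^{-1}\le r_n\le C_*$ reaches the time $\pi/2$. With $m_n=(u_n+u_{n+1})/2$ and $v_n=(u_{n+1}-u_n)/\tau_n$, the field momenta (\ref{leg}) are
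\[
p_n=(1-\tau_n^2/12)v_n+\tau_nm_n/2,\qquad p_{n+1}=(1-\tau_n^2/12)v_n-\tau_nm_n/2 .
\]
The step $(u_n,p_n)\mapsto(u_{n+1},p_{n+1})$ agrees with the exact flow over the time $\tau_n$ up to $O(h^3)$. Also $u_0=1$ and $p_0=O(h^3)$. Hence $u_n=\cos t_n+O(h^2)$.

Direct substitution shows that $\frac12\{p^2+(1-\tau_n^2/12)u^2\}$ has the same value at both ends of step $n$, namely
\[
I_n=\tfrac12(1+\tau_n^2/6)\{(1-\tau_n^2/12)v_n^2+m_n^2\}.
\]
Evaluating $I_n$ and $I_{n-1}$ on level $n$, we get $I_n-I_{n-1}=-(\tau_n^2-\tau_{n-1}^2)u_n^2/24$. The conserved energy is
\[
-\frac{\partial S^n}{\partial\tau_n}=\frac{v_n^2+m_n^2}2+\frac{\tau_n^2v_n^2}{24}+\frac{\beta^2\tau^2}{2r_n^2}
=I_n-\frac{\tau_n^2m_n^2}{12}+\frac{\beta^2\tau^2}{2r_n^2}+O(h^4).
\]
Let $c_n$ and $c_n'$ be the values of $\cos^2t$ and of its derivative at $t_n$. Then $m_n^2=c_n+\frac12\tau_nc_n'+O(h^2)$ and $m_{n-1}^2=c_n-\frac12\tau_{n-1}c_n'+O(h^2)$. Equating the energies of the steps $n-1$ and $n$ gives
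\begin{equation}\label{step}
(r_n^2-r_{n-1}^2)\Big(\frac{c_n}8+\frac{\beta^2}{2r_n^2r_{n-1}^2}\Big)+\frac{\tau c_n'}{24}(r_n^3+r_{n-1}^3)=O(h^2).
\end{equation}

Fix $0<t_*<\pi/2$ with $C_*^3\cos^2t_*/12<\frac12(\frac1{12}-\beta_0^2)$. For $t_n\le t_*$, $c_n$ is bounded away from zero, so (\ref{step}) gives $r_n-r_{n-1}=O(h)$. Also $c_n-c_{n-1}=\tau r_nc_n'+O(h^2)$. After multiplication by $r_n$, (\ref{step}) then says that $r_n^3c_n/12-\beta^2/r_n$ changes by $O(h^2)$ in each step. Since $r_0=c_0=1$,
\[
\frac{r_n^3\cos^2t_n}{12}-\frac{\beta^2}{r_n}=\frac1{12}-\beta^2+O(h)\qquad(t_n\le t_*).
\]
At the last such $n$, this contradicts the choice of $t_*$ when $h$ is small. This proves:

\medskip\noindent
{\it Theorem 4: Consider (\ref{osc}) with the data (\ref{data}), and fix $\lambda>0$, $C_*>1$ and $\beta_0<1/\sqrt{12}$. For all sufficiently small $h$ and all $0\le\eps\le\beta_0\tau$, the scheme (\ref{scheme}) has no homogeneous solution that reaches the time $\pi/2$ with steps between $\tau/C_*$ and $C_*\tau$.}

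\medskip
In particular, neither the unmodified action nor any choice $\eps=o(h)$ can give a solution that is locally unique and has a uniformly nondegenerate lattice for every $U$.

\section{Concluding remarks}

The theory asked for in \cite{gw} is multisymplectic, conserves energy and momentum locally, and has a Lagrangian and a canonical form. Theorems 1 and 2 show that such a theory can be realized by a solvable and convergent scheme, for regularly hyperbolic Lagrangians in any dimension. Two changes to the original proposal were made: every node is free, and the labels carry a kinetic term of the order of the truncation error. Theorem 4 shows that this order is the least possible within the piecewise affine family.

The exactly conserved tensor is $\Theta$, which includes the small stress of the labels. The tensor $T[u_h]$ alone is conserved only approximately. Likewise, the conserved energy is a function on the enlarged phase space and is not the continuum Hamiltonian, so there is no conflict with \cite{gm}.

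Our results concern smooth, spatially periodic solutions on finite time intervals, with the integrals in (\ref{act}) evaluated exactly, and $\kappa$ depends on the interval. They do not cover shocks, boundaries, or gauge theories, for which (\ref{hyp}) fails. We also do not know whether the range of $\eps$ in Theorem 3 extends to $\eps\ge\kappa h^k$ for suitably prepared data.

\end{document}
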